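\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ngo}{\mathfrak n}
\newcommand{\ggo}{\mathfrak g}
\newcommand{\hg}{\mathfrak h}
\newcommand{\kg}{\mathfrak k}
\newcommand{\dg}{\mathfrak d}
\newcommand{\sg}{\mathfrak s}
\newcommand{\aca}{\mathcal A}
\newcommand{\dca}{\mathcal D}
\newcommand{\fca}{\mathcal F}
\newcommand{\lca}{\mathcal L}
\newcommand{\yca}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

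\title{Almost all Anosov Lie algebras come from doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret proved that $N\times N$ covers a nilmanifold with an Anosov diffeomorphism whenever the Lie algebra of $N$ is rational and graded. We extend his construction to a class of twisted doubles and prove a converse: in large even dimension almost every Anosov Lie algebra is a twisted double, and in large odd dimension almost every one is the sum of a twisted double and $\QQ^3$. For all large $d$ we compute exactly the dimension of the Zariski closure of the set of $d$-dimensional Anosov Lie algebras. It is asymptotic to $d^3/54$, whereas the original construction gives at most $d^3/108+o(d^3)$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The question of which compact manifolds carry an Anosov diffeomorphism goes back to S. Smale \cite{Sm}. For a nilmanifold $N/\Gamma$, the answer depends only on the rational Lie algebra spanned by $\log\Gamma$: such a diffeomorphism exists precisely when this Lie algebra is Anosov in the following sense (see \cite{Mn,Dk}).

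\begin{definition}
An automorphism of a rational Lie algebra is {\it Anosov} if its eigenvalues are algebraic units, none of absolute value $1$. A rational Lie algebra having such an automorphism is called {\it Anosov}. The class of all those of dimension $d$ is denoted by $\aca_d$.
\end{definition}

J. Lauret \cite[Theorem 3.1]{L} showed that $(\ngo\otimes\RR)\oplus(\ngo\otimes\RR)$ has an Anosov rational form for every positively graded rational Lie algebra $\ngo$, and concluded that Anosov Lie algebras are too abundant to be classified. The theorem holds for any number $s\geq2$ of summands (see \cite[Theorem 3.2]{LW1}, and F. Grunewald's observation in \cite[Remark 3.5]{L}). J. Der\'e \cite{De} later placed it within a general method based on Galois descent. Other families come from graphs \cite{DM,DW2} and from quotients of free nilpotent Lie algebras \cite{Pa}, and there are examples with no positive gradation \cite{DW1}. Classification results are available in dimension at most $9$ (see \cite{LW2,MW}).

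These works do not say how large a part of $\aca_d$ any given construction reaches. To measure this, let $\lca_d$ be the variety of Lie brackets on $\CC^d$. For a class $\fca$ of $d$-dimensional rational Lie algebras, let $\overline{\fca}\subset\lca_d$ be the Zariski closure of the set of their structure constants in all bases, and put $\dim\fca=\dim\overline{\fca}$. Up to an error of at most $d^2$, this is the number of parameters modulo isomorphism over $\CC$. A property holds for {\it almost all} Anosov Lie algebras of dimension $d$ if the exceptions form a class of dimension less than $\dim\aca_d$. One is led to ask:

\begin{itemize}
\item[(i)] What is $\dim\aca_d$?
\item[(ii)] It is suggested in \cite{L} that doubling may be an instance of a more general procedure. Is there one which yields almost all Anosov Lie algebras?
\item[(iii)] Is a typical Anosov Lie algebra a direct sum over $\RR$?
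\item[(iv)] What are the eigenvalues of its Anosov automorphisms?
\end{itemize}

We answer these questions for all sufficiently large $d$. Throughout the paper, $\eps=0$ if $d$ is even, $\eps=3$ if $d$ is odd, and
$$
m=\tfrac12(d-\eps),\qquad w_0=\lfloor m/3\rfloor,\qquad a_0=m-w_0-4 .
$$
In Theorem \ref{double} we extend Lauret's theorem to {\it twisted doubles}. Here the second summand is a Galois conjugate of the first, and the two are tied together by additional generators. This step is elementary and is in the spirit of \cite{De}. Our main result is the converse, Theorem \ref{main}: almost every member of $\aca_d$ is the sum of a twisted double and $\QQ^\eps$, and $\dim\aca_d$ equals
\begin{equation}\label{Delta}
\Delta(d):=a_0w_0(a_0+7)+16a_0+2m^2+2\eps m
=\frac{d^3}{54}+\frac{8-\eps}{18}\,d^2+O(d).
\end{equation}

As far as we know, the best upper bound available was Yu. Neretin's estimate for the whole variety, $\dim\lca_d=\frac{2}{27}d^3+O(d^{8/3})$ (see \cite{Ne}). It adapts the enumeration of $p$-groups by G. Higman \cite{Hi} and C. Sims \cite{Si}; see also \cite{Po}. We borrow two ideas from Sims: cutting a basis into blocks, and generating the derived algebra with few elements. The constant $\frac1{54}=\frac14\cdot\frac2{27}$ comes from an inequality for Galois orbits of units, and the exact value from a study of the cases of near equality. Our converse is analogous to the recent theorem that almost all $p$-groups have class two \cite{SX,LQ}, which we do not use.

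\section{Anosov Lie algebras and their weights}\label{prel}

We write $\td$ for the transcendence degree over $\QQ$ of a field or of a family of complex numbers. A constructible subset of $\CC^n$ of dimension $t$ has a point with $\td\geq t$, and if it is defined over $\QQ$ then all its points have $\td\leq t$. A change of basis alters the transcendence degree of the structure constants of a Lie algebra by at most $d^2$. We shall also use the following evident fact.

\begin{itemize}
\item[($*$)] If the matrices $\ad X$ of some basis vectors $X$ have entries in a field $F$, then every iterated bracket of these vectors has its coordinates, and the entries of its adjoint matrix, in $F$.
\end{itemize}

Let $\ggo\in\aca_d$; it is well known that $\ggo$ is nilpotent. An Anosov automorphism $A$ of $\ggo$ will be called {\it reduced} if it is semisimple and its eigenvalues generate a torsion-free group $U$. Any Anosov automorphism has a power whose semisimple part is reduced. For reduced $A$, we write $U$ additively and call the eigenvalues {\it weights}. The eigenspaces form a gradation of $\ggo\otimes\CC$ by $U$, and $0$ is not a weight.

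The Galois group $G$ of the splitting field of $A$ acts on $U$. It fixes no nonzero element, because the only rational units are $\pm1$. Hence every orbit has sum zero, a nonzero orbit has at least two elements, and an orbit with two elements has the form $\{\pm\xi\}$. Moreover,
\begin{equation}\label{odd}
\ZZ\xi\cap\ZZ O=0\quad\text{if $G\xi=\{\pm\xi\}$ and $O$ is an orbit of odd size.}
\end{equation}
Indeed, the stabilizer $H$ of $\xi\neq0$ has index $2$, so it is transitive on $O$. Thus $\sum_{h\in H}h$ kills $\ZZ O$ and is injective on $\ZZ\xi$.

A $U$-graded space $C$ is {\it balanced} if $x\mapsto\dim C_x$ is $G$-invariant. This is so for the complexification of any $A$-invariant subspace of $\ggo$.

\begin{lemma}\label{conv}
Let $p$ be a finitely supported $G$-invariant probability on $U\setminus\{0\}$ and let $z\neq0$. Then
$$
p*p(z):=\sum_{x+y=z}p(x)p(y)\leq\tfrac14 .
$$
If $p*p(z)=\frac14-\eta$ and $6\sqrt\eta+37\eta<\frac14$, then $z=2\xi$ with $G\xi=\{\pm\xi\}$ and $p(\xi)^2\geq\frac14-6\sqrt\eta-37\eta$.
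\end{lemma}

\begin{proof}
For nonzero orbits $O,O'$, let $t(O,O')$ be the proportion of pairs in $O\times O'$ with sum $z$. Then $p*p(z)=\sum p(O)p(O')t(O,O')$. There are at most $\min(|O|,|O'|)$ such pairs, so $t\leq\frac14$ if one of the orbits has at least four elements. If the sizes are $2$ and $3$, there is at most one pair by (\ref{odd}). If both sizes equal $n$, there are at most $n-1$ pairs, since $O'=z-O$ would give $nz=0$ on summing; thus $t\leq(n-1)/n^2$. This proves the first claim.

It also shows that $t(O,O)\leq\frac29$ unless $O=\{\pm\xi\}$ with $z=2\xi$. There is at most one such orbit, and the sum of $p(x)^2$ over all other orbits is at most $36\eta$. If there were no such orbit, the Cauchy--Schwarz inequality would give $\frac14-\eta\leq36\eta$, which is excluded. So it exists, and in the same way
$$
\tfrac14-\eta\leq p(\xi)^2+2p(-\xi)p(3\xi)+36\eta\leq p(\xi)^2+6\sqrt\eta+36\eta .
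$$
This is the second claim.
\end{proof}

We now attach some auxiliary data to $(\ggo,A)$. Decompose $\ggo$ into irreducible $A$-invariant subspaces, and let $P_0$ be the sum of those of dimension greater than $\sqrt d$. The weights of an irreducible subspace form one orbit, so every weight of $P_0$ has multiplicity at most $\sqrt d$ in $\ggo\otimes\CC$. Group the other summands into blocks $P_1,\dots,P_q$ with $\dim P_i\leq2\sqrt d$ and $q\leq\sqrt d+1$.

There is a set $I\subset\{1,\dots,q\}$ with $|I|\leq2d^{1/4}$ such that the subalgebra $\kg$ generated by $P_0$ and the $P_i$, $i\in I$, satisfies
\begin{equation}\label{blocks}
\dim\big([P_i,P_j]+\kg\big)/\kg\leq d^{3/4}\qquad(1\leq i,j\leq q).
\end{equation}
To find it, start with $I=\emptyset$ and adjoin $i,j$ to $I$ whenever (\ref{blocks}) fails. Each step raises $\dim\kg$ by more than $d^{3/4}$. We fix such choices for every pair $(\ggo,A)$, and keep the same letters for the complexified spaces.

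\begin{definition}
Consider all nilpotent Lie brackets on the vector space $\ggo\otimes\CC$ such that:
\begin{itemize}
\item the weight spaces of $A$ form a gradation;
\item the subalgebra $\kg$ generated by $P_0$ and the $P_i$, $i\in I$, satisfies (\ref{blocks});
\item $\kg$ and the derived algebra have the same weight multiplicities as they do for the bracket of $\ggo$; in particular, they are balanced.
\end{itemize}
We say that $\mu\in\lca_d$ is {\it modelled on} $(\ggo,A)$ if it is isomorphic to one of these.
\end{definition}

\begin{lemma}\label{model}
Let $\fca\subset\aca_d$ be nonempty, and choose a reduced Anosov automorphism of each member. Then some $\mu\in\lca_d$ with $\td\mu\geq\dim\fca$ is modelled on one of the resulting pairs.
\end{lemma}

\begin{proof}
The definition imposes linear conditions and rank conditions, so the brackets modelled on a given pair form a constructible set, by Chevalley's theorem. This set depends only on $I$, on the lists of multiplicities in the $P_i$, in $\kg$ and in the derived algebra, and on which relations $x+y=z$ hold among the weights. Hence only finitely many sets occur. Together they contain the structure constants of all members of $\fca$, so one of them has dimension at least $\dim\fca$.
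\end{proof}

\section{Construction of twisted doubles}\label{constr}

Let $K$ be a real quadratic field with conjugation $c\mapsto\bar c$. Let $\ngo=\bigoplus\ngo_j$ be a $\ZZ$-graded Lie algebra over $K$ and $B=\bigoplus B_i$ a $\ZZ$-graded vector space over $K$, both finite-dimensional, with $\ngo_0=0$ and $B_0=0$. Let $\beta:B\times\ngo\to\ngo$ be linear in the first variable and conjugate-linear in the second. Assume that
$$
\beta(B_i,\ngo_j)\subset\ngo_{i-j},
$$
and that the maps $\beta(u,\cdot)$ are commuting derivations of $\ngo$ over $\QQ$. The {\it twisted double} defined by these data is the rational Lie algebra $\dg=B\ltimes\ngo$, where $B$ is abelian and $[u,X]=\beta(u,X)$.

\begin{theorem}\label{double}
Every twisted double is Anosov.
\end{theorem}

\begin{proof}
Take a unit $\lambda>1$ of $K$ with $\bar\lambda=\lambda^{-1}$, and let $A$ be multiplication by $\lambda^j$ on $B_j\oplus\ngo_j$. It is an automorphism of $\dg$, since $\beta(\lambda^iu,\lambda^jX)=\lambda^{i-j}\beta(u,X)$. As a $\QQ$-linear map, its eigenvalues are units $\lambda^{\pm j}$ with $j\neq0$.
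\end{proof}

We say that $\dg$ has {\it shape} $(a,w,b)$ if $\ngo=\ngo_1\oplus\ngo_2$, $B=B_3$, $\beta(B,\ngo_2)=0$, and $\ngo_1,\ngo_2,B$ have dimensions $a,w,b$ over $K$. Such a twisted double is given by an arbitrary alternating map $\ngo_1\times\ngo_1\to\ngo_2$ and an arbitrary sesquilinear map $B\times\ngo_1\to\ngo_2$.

\begin{example}
If $B=0$ and $\ngo$ is obtained from a positively graded rational Lie algebra by extending scalars, then $\dg\otimes\RR$ is the sum of two copies of its real completion, and Theorem \ref{double} is \cite[Theorem 3.1]{L}. The isolated $8$-dimensional example in \cite[Example 3.3]{L} is a twisted double of shape $(2,1,1)$.
\end{example}

For $a+w+b=m$, let $\dca(a,w,b)$ be the class of Lie algebras isomorphic to $\dg\oplus\QQ^\eps$ with $\dg$ of shape $(a,w,b)$. It is contained in $\aca_d$, since the companion matrix of $t^3-t-1$ is an Anosov automorphism of $\QQ^3$. Its dimension is governed by
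$$
f(a,w,b)=aw(a+2b-1)+4ab+2(a+w+b)^2 .
$$
Note that $\Delta(d)=f(a_0,w_0,4)+2\eps m$.

\begin{lemma}\label{opt}
For large $m$, the maximum of $f$ on triples of nonnegative integers with sum $m$ is attained only at $(a_0,w_0,4)$. It equals $\Phi(2m)+O(m)$, where $\Phi(t)=\frac1{54}t^3+\frac49t^2$.
\end{lemma}

\begin{proof}
With $n=a+b$ we have
$$
f=w\big(n(n-1)-b(b-1)\big)+4b(n-b)+2m^2 .
$$
Thus $f\leq wn^2+O(m^2)$, and comparison with $b=0$ shows that $n\sim2m/3$ and $w\sim m/3$ at a maximum. Raising $b$ by one, with $n,w$ fixed, changes $f$ by $4n-4-b(2w+8)$. This is positive for $b\leq3$ and negative for $b\geq5$, so $b\in\{4,5\}$.

Replacing $(n,w)$ by $(n+1,w-1)$ changes $f$ by $n(2w-n-1)+b^2+3b$, which is positive for $n<2w$ and negative for $n\geq2w$. Hence $2w\leq n\leq2w+2$, that is, $w=w_0$. Passing from $b=4$ to $b=5$ now changes $f$ by $4(n-2w-9)<0$, so $b=4$. Finally, $wn^2=\frac4{27}m^3+O(m)$ and $wn=\frac29m^2+O(m)$, which gives the value.
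\end{proof}

Write $\CC^d=V\oplus W\oplus R$, where
$$
V=E_1\oplus E_{-1}\oplus E_3\oplus E_{-3},\qquad W=E_2\oplus E_{-2},
$$
and $E_{\pm1},E_{\pm2},E_{\pm3},R$ are coordinate subspaces of dimensions $a,w,b,\eps$. Consider the linear space of Lie brackets
$$
\yca=\yca(a,w,b)=\bigoplus_{\pm}\Hom\big(\Lambda^2E_{\pm1}\oplus(E_{\pm3}\otimes E_{\mp1}),\,E_{\pm2}\big)\subset\lca_d ,
$$
whose dimension is $aw(a+2b-1)$.

\begin{proposition}\label{dim}
The variety $\overline{\dca(a,w,b)}$ is the closure of $\GL_d(\CC)\cdot\yca$. It is irreducible, of dimension at most $f(a,w,b)+2\eps m$. For large $d$ and the shape $(a_0,w_0,4)$, its dimension is $\Delta(d)$, and if $d$ is even it has a dense open subset consisting of indecomposable Lie algebras.
\end{proposition}

\begin{proof}
The two embeddings of $K$ split the complexifications of $\ngo_1,\ngo_2,B$ as $E_j\oplus E_{-j}$, $j=1,2,3$. The resulting brackets are the points of $\yca$ with coordinates $(c,\bar c)$, where $c$ is any vector with entries in $K$. These points are Zariski dense in $\yca$, and $\GL_d(\QQ)$ is dense in $\GL_d(\CC)$. This proves the first assertion and the irreducibility.

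The dimension is the rank of the differential of $\GL_d(\CC)\times\yca\to\lca_d$ at $(1,\mu)$ for generic $\mu\in\yca$, that is, $\dim(\yca+\mathfrak{gl}_d\cdot\mu)$. Give $E_j$ degree $j$ and $R$ degree $10$. The part of degree zero of $\yca+\mathfrak{gl}_d\cdot\mu$ is $\yca$. The endomorphisms of nonzero degree span a space of dimension $4m^2-2(a^2+w^2+b^2)+4\eps m$. Inside it,
\begin{equation}\label{der}
\Hom(V,W)\oplus\Hom(V,R)\oplus\Hom(R,W)
\end{equation}
has dimension $4(a+b)w+2\eps m$ and consists of derivations of $\mu$. So the rank is at most $f(a,w,b)+2\eps m$, with equality if every derivation of nonzero degree lies in (\ref{der}).

Now take $(a,w,b)=(a_0,w_0,4)$ and $d$ large. A generic $\mu\in\yca$ satisfies:
\begin{itemize}
\item[(G1)] for every nonzero $u\in E_{\pm1}\cup E_{\mp3}$, the rank of $\ad u$ on $E_{\pm1}$ exceeds $w/2$;
\item[(G2)] $[T,T]=E_{\pm2}$ for every subspace $T\subset E_{\pm1}$ of codimension at most $4$.
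\end{itemize}
Indeed, for a given $u$, the failure of (G1) has codimension at least $\frac w2(a-1-\frac w2)$ in $\yca$. For a given $T$ and a given hyperplane of $E_{\pm2}$, the inclusion of $[T,T]$ in the hyperplane has codimension at least $\binom{a-4}2$. Both numbers have order $d^2$, while $u$, $T$ and the hyperplane depend on $O(d)$ parameters.

For such a $\mu$, the derived algebra is $W$ and the center is $W\oplus R$. It follows that a derivation $D$ of degree $j$ lies in (\ref{der}) if $|j|\geq7$ or $j$ is odd. By symmetry, it remains to show that $D=0$ if $j\in\{2,4,6\}$.

We first note that $D(W)=0$. This is clear unless $j=4$, and then it follows from (G2) applied to the kernel of $D:E_{-1}\to E_3$. Consequently $\ad(Du)=-\ad u\circ D$ for all $u$, and the image of $D$ is a graded subspace of $V$. Since $D(E_1)\subset E_3$ has dimension at most $4$, (G1) shows that this image meets $E_1$ trivially. Hence $D(E_{-1})\subset E_3$ as well, and a second application of (G1) gives $D=0$.

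Finally, let $\eps=0$. A decomposition of $\mu$ into two ideals induces decompositions $V=V'\oplus V''$ and $W=W'\oplus W''$ with $[V',V']=W'$, $[V'',V'']=W''$ and $[V',V'']=0$. The map equal to $1$ on $V'$, $2$ on $W'$ and $0$ on $V''\oplus W''$ is a derivation with no component of odd degree. It therefore has degree zero, and the four subspaces are graded. By (G1), if $V'$ meets $E_{\pm1}\oplus E_{\pm3}$ nontrivially then $\dim(W'\cap E_{\pm2})>w/2$, and likewise for $V''$. So each of $E_1\oplus E_3$ and $E_{-1}\oplus E_{-3}$ lies in $V'$ or in $V''$. As $[E_3,E_{-1}]\neq0$, they lie in the same one, and the decomposition is trivial.
\end{proof}

\section{The converse}\label{converse}

\begin{theorem}\label{main}
The following hold for all sufficiently large $d$.
\begin{itemize}
\item[(a)] $\dim\aca_d=\Delta(d)$, and $\overline{\dca(a_0,w_0,4)}$ is the only irreducible component of $\overline{\aca_d}$ of this dimension.
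\item[(b)] The members of $\aca_d$ which belong to no $\dca(a,w,b)$ form a class of dimension less than $\Delta(d)-d^2/20$.
\item[(c)] Almost every $\ggo\in\aca_d$ belongs to $\dca(a_0,w_0,4)$ and has the following property. Each Anosov automorphism of $\ggo$ has a power whose eigenvalues are $\lambda^{\pm1},\lambda^{\pm2},\lambda^{\pm3}$, with multiplicities $a_0,w_0,4$, for some real quadratic unit $\lambda$, together with three conjugate cubic units if $d$ is odd.
\end{itemize}
\end{theorem}

We shall deduce the theorem from a statement about a single complex bracket.

\begin{proposition}\label{key}
Let $d$ be large, and let $\mu\in\lca_d$ be modelled on $(\ggo,A)$, with $\td\mu\geq\Delta(d)-d^2/20$. Then there is a shape $(a,w,b)$ such that $\ggo\in\dca(a,w,b)$ and $\mu\in\GL_d(\CC)\cdot\yca(a,w,b)$. The eigenvalues of $A$ are as in Theorem \ref{main}(c), with multiplicities $a,w,b$.
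\end{proposition}

\begin{proof}
It suffices to take any sequence of such data with $d\to\infty$ and prove the conclusion for all but finitely many terms. The symbol $o(\cdot)$ refers to this sequence. Put $\hg=(\CC^d,\mu)$, with its gradation, its blocks $P_i$ and its subalgebra $\kg$. In any basis, the structure constants of $\hg$ have transcendence degree at least $d^3/54-O(d^2)$.

\medskip\noindent{\it Step 1: the dominant weights.}
Choose a homogeneous basis adapted to the blocks, and a part of it spanning a complement $C$ of $\kg$. Then $C$ is balanced. Write the restriction of $\mu$ to $\Lambda^2C$ as $\mu_C+\mu_\kg$, according to $\hg=C\oplus\kg$.

Let $F_0$ be the field generated by the entries of $\mu_C$ and by those of $\ad X$, for the basis vectors $X$ in $P_0$ and in the $P_i$, $i\in I$. We claim that $\td F_0=O(d^{11/4})$. The vectors in $P_0$ contribute at most
$$
\sqrt d\,\sum_{x,y}\dim\hg_y\dim\hg_{x+y}\leq d^{5/2}
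$$
nonzero entries, and those in the $P_i$ at most $4d^{3/4}d^2$. By (\ref{blocks}), the values of $\mu_C$ on each pair of blocks lie in a subspace of dimension at most $d^{3/4}$. Bases of these subspaces require at most $q^2d^{7/4}$ numbers, and the coordinates of the values in these bases at most $d^2d^{3/4}$ more. This proves the claim.

By ($*$), we can complete the basis of $C$ by a homogeneous basis of $\kg$ so that all the structure constants, except those of $\mu_\kg$, lie in $F_0$. Put $c=\dim C$, which is therefore nonzero, and $p(x)=\dim C_x/c$. Counting the entries of $\mu_\kg$ and using Lemma \ref{conv}, we get
$$
\frac{d^3}{54}-o(d^3)\leq\frac{c^2}2\sum_z p*p(z)\dim\kg_z\leq\frac{c^2(d-c)}8\leq\frac{d^3}{54}.
$$
Hence $c\sim2d/3$, and the average of $p*p$ over the weights of $\kg$ tends to $\frac14$. Lemma \ref{conv} gives an orbit $\{\pm\xi\}$ with $p(\xi)\to\frac12$. It follows that $p*p(z)\to0$ uniformly for $z\neq0,\pm2\xi$, so all but $o(d)$ of the weights of $\kg$, counted with multiplicity, equal $\pm2\xi$. From now on we write $j$ for the weight $j\xi$. We have shown that
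\begin{equation}\label{dims}
\dim\hg_{\pm1}=\frac d3+o(d),\qquad\dim\hg_{\pm2}=\frac d6+o(d).
\end{equation}

In a homogeneous basis, call {\it principal} the structure constants of the two maps $\Lambda^2\hg_{\pm1}\to\hg_{\pm2}$. Only $o(d^3)$ nonzero entries of $\mu_\kg$ are not principal. Thus the non-principal constants have $\td=o(d^3)$ in the above basis, and hence in every homogeneous basis. By (\ref{dims}) there are $d^3/54+o(d^3)$ principal constants. Comparing with the lower bound for the total transcendence degree, we obtain:
\begin{itemize}
\item[($**$)] In any homogeneous basis, an indexed family of principal constants with $\td=o(d^3)$ has only $o(d^3)$ members.
\end{itemize}

\medskip\noindent{\it Step 2: the derived algebra.}
For each fixed $\delta>0$ we have, uniformly in the subspace $T$,
\begin{equation}\label{robust}
\dim\hg_{\pm2}/[T,T]=o(d)\qquad\text{if }T\subset\hg_{\pm1},\ \dim T\geq\delta d .
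\end{equation}
To see this, take the worst $T$ for each term of the sequence. In a basis adapted to $T$ and $[T,T]$, at least $\binom{\dim T}2\dim\hg_{\pm2}/[T,T]$ principal constants vanish, and ($**$) applies.

Let $W=[\hg,\hg]$. We claim that $\dim W_{\pm1}=o(d)$. Fix bases of the $\hg_x$ with $x\neq1$. Since $\hg_0=0$, the space $W_1$ has a basis made of brackets $[X,X']$ of these vectors; extend it to a basis of $\hg_1$. For a basis vector $v\in\hg_1$,
$$
[[X,X'],v]=[X,[X',v]]-[X',[X,v]].
$$
No principal constant occurs on the right, because the total weight is $2$ and neither $X$ nor $X'$ has weight $1$. So the principal constants with an argument in $W_1$ have $\td=o(d^3)$. There are at least $\frac12\dim W_1(\dim\hg_1-1)\dim\hg_2$ of them, and the claim follows from ($**$).

Let $V$ be a graded complement of $W$. Both spaces are balanced. Put
$$
a=\dim V_1,\qquad w=\dim W_2,\qquad b=\dim V_3,\qquad e=d-2(a+w+b).
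$$
By what we have proved, $a\sim d/3$, $w\sim d/6$ and $b+e=o(d)$. We call {\it exceptional} the vectors in the spaces $V_x$ with $x\neq\pm1,\pm3$ and $W_x$ with $x\neq\pm2$. These spaces have total dimension $e$.

Letting $\delta$ tend to zero slowly in (\ref{robust}), we find a graded subspace $S\subset V_1\oplus V_{-1}$ of dimension $o(d)$ such that $[S,S]$ has codimension $o(d)$ in $W$. Since $W=[V,V]+[\hg,W]$, we can add $o(d)$ homogeneous vectors of $V$ to $S$ and obtain
\begin{equation}\label{S}
S\subset V,\qquad\dim S=o(d),\qquad[S,S]+[\hg,W]=W .
\end{equation}
As in \cite{Si}, this implies that the subalgebra $\sg$ generated by $S$ contains $W$. Indeed, let $\gamma_i$ denote the lower central series. The equality $\gamma_i\hg=\gamma_i\sg+\gamma_{i+1}\hg$ holds for $i=2$, and it passes from $i$ to $i+1$ because, modulo $\gamma_{i+2}\hg$,
$$
\gamma_{i+1}\hg=[\hg,[\sg,\gamma_{i-1}\sg]]\subset[\gamma_2\hg,\gamma_{i-1}\sg]+[\sg,\gamma_i\hg]\subset\gamma_{i+1}\sg .
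$$
Nilpotency now gives $W\subset\sg$.

\medskip\noindent{\it Step 3: the center.}
Let $Z$ be the intersection of $W$ with the center of $\hg$. We show that
\begin{equation}\label{k}
k:=\dim W/Z\leq e\cdot o(d).
\end{equation}
Fix homogeneous bases of $V$ and $W$. A vector $X\in W_2$ is central if $\phi([\hg,X])=0$ for each coordinate function $\phi$ of a space $W_y$ with $y\neq\pm2$, and $[u,X]=0$ for each basis vector $u$ of weight $-4$. There are at most $2e$ such $\phi$ and $u$.

Given $\phi$, let $T=\{v\in\hg_1:\phi([v,W_{y-1}])=0\}$. Its codimension in $\hg_1$ is at most $\dim W_{y-1}\leq d/6+o(d)$, so $\dim T\geq d/7$. Since $[\hg_{y-2},T]\subset W_{y-1}$, the Jacobi identity gives $\phi([\hg,[T,T]])=0$. Given $u$, let $T$ be the kernel of $\ad u:\hg_1\to\hg_{-3}$. Again $\dim T\geq d/7$, and $[u,[T,T]]=0$.

By (\ref{robust}), each of the conditions thus holds on a subspace of codimension $o(d)$ in $W_2$, uniformly. The same applies to $W_{-2}$, and the rest of $W$ has dimension at most $e$. This proves (\ref{k}).

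\medskip\noindent{\it Step 4: a second count.}
We now work in the standard coordinates of $\CC^d$. Let $r=\dim V$ and $s=\dim W$. Consider in turn the subspace $W$, the gradations of $W$ and of $\CC^d/W$, the subspace $Z\subset W$, and the section $\sigma:\CC^d/W\to\CC^d/Z$ given by $V$. They are all defined over a field $F$ with
\begin{align*}
\td F&\leq rs+\Big(s^2-\sum_x(\dim W_x)^2\Big)+\Big(r^2-\sum_x(\dim V_x)^2\Big)+ks+kr\\
&\leq d^2-4(a+b)w-2(a^2+w^2+b^2)+kd\\
&\leq2(a+w+b)^2+4ab+e\cdot o(d^2).
\end{align*}
Lift $\sigma$ to a section $\CC^d/W\to\CC^d$ defined over $F$. It differs from the section with image $V$ by a map $\psi:\CC^d/W\to Z$, and $1+\psi$ is an automorphism of $\hg$ fixing $W$ pointwise. After transporting the gradation by this automorphism, we may assume that all the $V_x$ and $W_x$ are defined over $F$. The last condition in (\ref{S}) is Zariski open on a product of Grassmannians, so we may take $S$ to be defined over $F$ too.

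Choose a homogeneous basis in $F^d$ adapted to $S$, $V$ and $W$. Since $W\subset\sg$, ($*$) shows that all the structure constants lie in the field generated by those of
$$
\Lambda^2V\to W\qquad\text{and}\qquad S\otimes W\to W .
$$
We count the triples of basis vectors which the gradation allows for these two maps.

For the first map, there are $aw(a+2b-1)$ triples with no exceptional member. If two members of a triple lie in $V_1\oplus V_{-1}\oplus W_2\oplus W_{-2}$, then the third is not exceptional, as $0$ is not a weight. This subspace has codimension $o(d)$, so there are at most $e\cdot o(d^2)$ other triples.

For the second map, at most $2ed\dim S=e\cdot o(d^2)$ triples contain an exceptional vector of $W$. In the remaining ones the vector of $S$ has weight $\pm4$. Their number is at most $2e'w^2$, where $e'=\dim V_4\leq e/2$. Altogether,
$$
\Delta(d)-\frac{d^2}{20}\leq\td\mu\leq f(a,w,b)+e'\,\frac{d^2}{18}+e\cdot o(d^2).
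$$
By Lemma \ref{opt},
$$
f(a,w,b)\leq\Phi(d-e)+O(d)=\Phi(d)-e\,\frac{d^2}{18}+(e+1)\,o(d^2),
$$
while $\Delta(d)=\Phi(d)-\eps d^2/18+O(d)$. Therefore $e-e'\leq\eps+\frac9{10}+(e+1)\,o(1)$. As $e'\leq e/2$, the number $e$ is bounded, and for large $d$ we conclude that
\begin{equation}\label{e}
e-e'\leq\eps .
\end{equation}

\medskip\noindent{\it Step 5: conclusion.}
If $d$ is even, (\ref{e}) gives $e=0$. If $d$ is odd, some orbit of weights has odd size, at least $3$. It contains no multiple of $\xi$, so $e\geq2e'+3$, and (\ref{e}) gives $e=3$. The exceptional weights then form a single orbit $\{y_1,y_2,y_3\}$ with multiplicity one.

No relation $x+y=z$ among the weights involves this orbit. By (\ref{odd}), all three terms would have to belong to it. But $y_1+y_2=y_3$ contradicts $y_1+y_2+y_3=0$, and $2y_1=y_2$ is impossible because $G$ is finite. So the orbit corresponds to a $3$-dimensional abelian direct factor, both in $\hg$ and in the rational Lie algebra $\ggo$.

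In either case $W=\hg_2\oplus\hg_{-2}$, and so $\mu\in\GL_d(\CC)\cdot\yca(a,w,b)$. Since $\mu$ is modelled on $(\ggo,A)$, the derived algebra of $\ggo$ also has only the weights $\pm2$. The weight $\xi$ is a unit $\lambda$ of infinite order with conjugates $\lambda^{\pm1}$, so $K=\QQ(\lambda)$ is real quadratic. Let $\ggo_j\subset\ggo\otimes K$ be the eigenspace of $\lambda^j$; conjugation interchanges $\ggo_j$ and $\ggo_{-j}$. Only the brackets $[\ggo_{\pm1},\ggo_{\pm1}]$ and $[\ggo_{\pm3},\ggo_{\mp1}]$ can be nonzero. Hence
$$
\ngo=\ggo_1\oplus\ggo_2,\qquad B=\ggo_3,\qquad\beta(u,X)=[u,\bar X]
$$
define a twisted double of shape $(a,w,b)$, and $X\mapsto X+\bar X$ maps it isomorphically onto an ideal of $\ggo$ complementary to the factor $\QQ^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (b) is immediate from Lemma \ref{model} and Proposition \ref{key}.

Let $\fca$ be the class of those $\ggo\in\aca_d$ for which the conclusion of (c) fails. For each of them choose an Anosov automorphism, violating the condition on eigenvalues if there is one that does, and pass to a reduced one as in \S\ref{prel}. Suppose that $\dim\fca\geq\Delta(d)$. Lemma \ref{model} gives a bracket $\mu$ with $\td\mu\geq\Delta(d)$ modelled on one of these pairs $(\ggo,A)$. Let $(a,w,b)$ be the shape given by Proposition \ref{key}. Since $\GL_d(\CC)\cdot\yca(a,w,b)$ is defined over $\QQ$, Proposition \ref{dim} yields
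$$
\Delta(d)\leq\td\mu\leq f(a,w,b)+2\eps m .
$$
By Lemma \ref{opt} the shape is $(a_0,w_0,4)$, contrary to the choice of $(\ggo,A)$. Thus $\dim\fca<\Delta(d)$. Now $\aca_d=\fca\cup\dca(a_0,w_0,4)$, and the closure of the last class is irreducible of dimension $\Delta(d)$. This proves (a) and (c).
\end{proof}

We can now return to the questions of \S\ref{intro}, always for large $d$.

\medskip\noindent{\bf Question (i)}. The dimension is given by (\ref{Delta}). For comparison, the examples of \cite[Theorem 3.1]{L} and \cite[Theorem 3.2]{LW1} are forms of a sum of $s\geq2$ copies of one Lie algebra. By Neretin's estimate they make up a class of dimension at most $\frac2{27}(d/2)^3+o(d^3)=d^3/108+o(d^3)$.

\medskip\noindent{\bf Question (ii)}. Theorem \ref{double} is such a procedure, once a factor $\QQ^3$ is added in odd dimension. By Theorem \ref{main}(b), whatever it misses falls short of $\dim\aca_d$ by more than $d^2/20$. In particular this applies to all Anosov Lie algebras of nilpotency step at least three.

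\medskip\noindent{\bf Question (iii)}. In even dimension almost all Anosov Lie algebras are indecomposable, even over $\CC$, by Proposition \ref{dim}. So the additional generators are indispensable, although the shapes $(a,w,0)$, which are plain restrictions of scalars, already give the leading term $d^3/54$. In odd dimension almost all Anosov Lie algebras split off $\QQ^3$. The corresponding nilmanifolds are then finitely covered by a product with a $3$-torus.

\medskip\noindent{\bf Question (iv)}. This is answered by Theorem \ref{main}(c). In particular, on almost every Anosov Lie algebra of even dimension, every Anosov automorphism has stable and unstable subspaces of the same dimension $d/2$.

\begin{remark}
We have not computed a dimension from which Theorem \ref{main} holds, and the argument does not determine $\dim\aca_d$ for small $d$.
\end{remark}

\end{document}
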